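# Blow-up for a Discrete Boltzmann Equation with Triple Collisions on the Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** In one space dimension, discrete Boltzmann equations with binary collisions have global solutions for data of any size. We show that this fails when triple collisions are included. For a model with reversible elastic collisions we construct a nonnegative, real analytic, self-similar solution which blows up in finite time. The blow-up survives the addition of arbitrary binary collisions, and occurs for smooth data of arbitrarily small mass.

## 1 - Introduction

Let the molecules of a gas be restricted to a finite set of velocities $V=\{v_1,\dots,v_N\}\subset\mathbb R^3$, and let their densities $u_i$ depend on a single space coordinate. If $c_i$ denotes the first component of $v_i$, the discrete Boltzmann equation with binary and triple collisions reads
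$$\partial_tu_i+c_i\,\partial_xu_i=B_i(u)+Q_i(u),\qquad i=1,\dots,N.\tag{1.1}$$
To define the right hand side, call a **collision** an unordered pair of distinct multi-indices $\alpha,\beta\in\mathbb N^N$ such that
$$|\alpha|=|\beta|,\qquad \sum_i\alpha_iv_i=\sum_i\beta_iv_i,\qquad \sum_i\alpha_i|v_i|^2=\sum_i\beta_i|v_i|^2 .$$
Each collision has a constant rate $r_{\alpha\beta}\ge0$, the same in both directions, and contributes
$$r_{\alpha\beta}\,(\beta_i-\alpha_i)\,(u^\alpha-u^\beta)\tag{1.2}$$
to the $i$-th equation. The term $B_i$ collects the collisions with $|\alpha|=2$, and $Q_i$ those with $|\alpha|=3$. Thus mass, momentum and energy are conserved, and the $H$-theorem holds.

Bounded, smooth, nonnegative data generate a unique smooth nonnegative solution, which can be continued as long as it remains bounded. When $Q=0$ this solution is global, however large the data, by the work of Tartar [13], Beale [2] and Bony [4].

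Triple collisions are introduced to describe denser gases and to remove spurious conservation laws, as in the lattice gas of [6]. In their presence, global solutions were obtained by Bellomo and Kawashima [3] near a Maxwellian, and by Yamazaki [14] for small data, in a model with additional linear terms. For the binary-ternary equation with continuous velocities there are results near vacuum [1] and near equilibrium [8]. To our knowledge, it has remained open whether the one-dimensional theory for large data extends to (1.1).

We show that it does not. For a set of forty velocities, and also for every lattice cube $\{-n,\dots,n\}^3$ with $n\ge4$, we find positive rates for all triple collisions with the following property. Whatever the binary rates, there is a smooth nonnegative solution for which
$$\lim_{t\to T-}\sqrt{T-t}\;\sum_i u_i(t,0)>0.\tag{1.3}$$
The initial data can be taken arbitrarily close to vacuum, or to a Maxwellian, in $L^p$ for any $p<2$.

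The solution is self-similar when $B=0$. Its profile is built with the help of a very dilute species, which is amplified exponentially and then triggers a sudden exchange among the other species. A small amplified mode plays a similar role in Tao's construction [12] for an averaged Navier-Stokes equation. Blow-up in spite of a control on the mass is also known for reaction-diffusion systems [11]. For the binary Boltzmann equation with very hard potentials, see [9].

Section 2 introduces the similarity variables. In Section 3 we construct the profile, and in Section 4 we restore the binary collisions. The last section describes the solution in physical space.

## 2 - Similarity variables

Given $T>0$, set
$$\tau=-\ln(T-t),\qquad s=-\frac{x}{T-t},\qquad w_i=\sqrt{T-t}\;u_i .$$
This is the cubic counterpart of the rescaling used for binary discrete models in [5], and for heat equations in [7]. With the notation
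$$L_cw=(s-c)\,\partial_sw+\tfrac12w,$$
the system (1.1) becomes
$$\partial_\tau w_i+L_{c_i}w_i=Q_i(w)+e^{-\tau/2}B_i(w).\tag{2.1}$$
We work on the interval $I=[-b,b]$, where $b=1+\max_i|c_i|$.

For continuous $f$, the only bounded solution of $L_cw=f$ is
$$(R_cf)(s)=\int_0^1\frac{f\big(c+r(s-c)\big)}{\sqrt r}\,dr=\frac1{\sqrt{|s-c|}}\int_{[c,s]}\frac{f(\sigma)}{\sqrt{|\sigma-c|}}\,d\sigma ,\tag{2.2}$$
where $[c,s]$ is the unoriented segment. On any interval containing $c$, the operator $R_c$ has norm at most $2$, both for the sup norm and for the norm $\|f\|_{\rm Lip}=\|f\|_\infty+\|f'\|_\infty$.

By (1.2), every monomial of $Q_i$ with a negative coefficient contains the factor $u_i$. This allows us to recover the sign of a profile after it has been constructed. We write $w^+$ for the componentwise positive part.

**Lemma 1.** *Let $w$ be a Lipschitz solution on $I$ of $L_{c_i}w_i=Q_i(w^+)$, $i=1,\dots,N$.*

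*(i) One has $w\ge0$. If a collision with positive rate satisfies $\beta_i>\alpha_i$ and $w(c_i)^\alpha>0$, then $w_i>0$ everywhere.*

*(ii) Assume that, for some weights $m_i>0$,*
$$\sum_{j:\,c_j=c_i}\frac{m_j}{m_i}\left|\frac{\partial Q_i}{\partial u_j}\big(w(c_i)\big)\right|\le\frac14,\qquad i=1,\dots,N.\tag{2.3}$$
*Then $w$ extends to a nonnegative real analytic solution on $\mathbb R$, with $|w(s)|\le C(1+|s|)^{-1/2}$.*

**Proof.** (i) The function $|s-c_i|^{1/2}w_i$ vanishes at $c_i$. On either side of this point, its derivative with respect to $|s-c_i|$ is $|s-c_i|^{-1/2}Q_i(w^+)$, which is nonnegative wherever $w_i\le0$. Hence $w_i\ge0$.

By (2.2), $w_i(c_i)=2Q_i(w(c_i))$. If $w_i(c_i)=0$, all negative terms on the right vanish, while the given collision contributes a positive one. Therefore $w_i(c_i)>0$. Since $Q_i(w)\ge-Cw_i$, Gronwall's lemma shows that $w_i$ remains positive as $s$ moves away from $c_i$.

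(ii) Away from the points $c_i$, the profile solves a regular analytic ODE. Let $c$ be one of these points. Call $y$ the vector of the components $w_i/m_i$ with $c_i=c$, and $z$ the vector of the remaining ones. Near $c$ the system has the form
$$y=R_c\big[\mathcal P(y,z)\big],\qquad z(s)=z(c)+\int_c^s\mathcal F(\sigma,y,z)\,d\sigma ,\tag{2.4}$$
with $\mathcal P,\mathcal F$ analytic. By (2.3), in a complex neighborhood of $(y(c),z(c))$ we have $|\partial_y\mathcal P|\le1/3$ and $|\partial_z\mathcal P|\le M/3$ for some $M$, in the operator norm induced by the max norm.

Use the norm $\|y\|_\infty+M\|z\|_\infty$, and fix a small closed ball around the constant function $(y(c),z(c))$. On the domain $|s-c|\le r$, the right hand side of (2.4) has Lipschitz constant $2/3+O(r)$, and moves the center of the ball by $O(r)$. For small $r$ it is thus a contraction of the ball. This holds both for continuous functions on the real interval and for bounded holomorphic functions on the disc. By uniqueness, $w$ is analytic at $c$.

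For $s\ge b$ we continue $w$ as a solution of the ODE. It remains nonnegative as in (i). Since $\sum_iQ_i=0$, the flux $\Theta=\sum_i(s-c_i)w_i$ satisfies
$$\Theta'=\frac12\sum_iw_i\le\frac{\Theta}{2(s-b+1)} .$$
Hence $\Theta\le C\sqrt s$, so the solution is global and $|w|\le C/\sqrt s$. The case $s\le-b$ is symmetric. ∎

## 3 - A self-similar solution

For $v=(c,y,z)$, write
$$v'=(c,-z,y),\qquad \tilde v=(-c,y,-z).$$
These two rotations generate a group $\mathcal G$ of order $8$. Let $V_0$ be the set of forty velocities obtained by applying $\mathcal G$ to
$$\mathbf a=(-1,3,-1),\quad \mathbf e=(-3,1,1),\quad \mathbf k=(-1,3,1),\quad \mathbf d_1=(-1,2,0),\quad \mathbf d_2=(-1,4,0).$$
One has
$$\mathbf a+\mathbf a'=\tilde{\mathbf a}+\mathbf e,\qquad \mathbf a+\mathbf a''=\mathbf k+\mathbf k'',\qquad \mathbf a+\mathbf k=\mathbf d_1+\mathbf d_2 .$$
On each side of each identity, the squared lengths add up to $22$. The following are therefore triple collisions.

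| | collision | rate |
|---|---|---|
| (I) | $\{\mathbf a,\mathbf a',\mathbf k\}\leftrightarrow\{\tilde{\mathbf a},\mathbf e,\mathbf k\}$ | $\kappa/\eta$ |
| (II) | $\{\mathbf a,\mathbf a'',\mathbf k'\}\leftrightarrow\{\mathbf k,\mathbf k'',\mathbf k'\}$ | $\lambda\theta/2$ |
| (III) | $\{\mathbf a,\mathbf a'',\mathbf a'\}\leftrightarrow\{\mathbf k,\mathbf k'',\mathbf a'\}$ | $\eta/2$ |
| (IV) | $\{\mathbf a,\mathbf k,\tilde{\mathbf a}\}\leftrightarrow\{\mathbf d_1,\mathbf d_2,\tilde{\mathbf a}\}$ | $\lambda$ |
| (V) | $\{\mathbf a,\mathbf k,\mathbf e\}\leftrightarrow\{\mathbf d_1,\mathbf d_2,\mathbf e\}$ | $20\lambda$ |

Each of them has eight distinct images under $\mathcal G$, to which we assign the same rate. All other rates are first set to zero. We then add $\eta^2$ to the rate of every triple collision in $V$. The four positive constants $\lambda,\eta,\theta,\kappa$ will be determined in the proof.

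**Theorem 1.** *Let $V\supseteq V_0$ be a finite set invariant under $\mathcal G$. The constants $\lambda,\eta,\theta,\kappa$ can be chosen so that the system*
$$L_{c_i}w_i=Q_i(w),\qquad i=1,\dots,N,$$
*has a nonnegative real analytic solution on $\mathbb R$, with $|w(s)|\le C(1+|s|)^{-1/2}$ and $w_i>0$ for all $v_i\in V_0$. Consequently, for $B=0$ the function*
$$u(t,x)=\frac1{\sqrt{T-t}}\;w\Big(\frac{-x}{T-t}\Big)$$
*solves (1.1) for $t<T$ and blows up at the single point $(T,0)$.*

**Proof.** We index the components by velocities, and write $\tilde f(s)=f(-s)$. We look for a **symmetric** profile, meaning that $w_{v'}=w_v$ and $w_{\tilde v}=\widetilde{w_v}$ for all $v$.

Put $w_v=m_vW_v$, where $m_v=\eta$ on the orbits of $\mathbf k,\mathbf d_1,\mathbf d_2$, and $m_v=1$ otherwise. Define
$$A=W_{\mathbf a},\quad E=W_{\mathbf e},\quad K=W_{\mathbf k},\qquad Y=\tilde A+20E,\qquad P=\kappa K\,(A^2-\tilde AE).$$
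Read from left to right, two images of (I) consume $\mathbf a$, one produces $\mathbf a$, and one produces $\mathbf e$. Two images of each of (II), (III) produce $\mathbf k$. One image of each of (IV), (V) consumes $\mathbf k$ and produces $\mathbf d_1,\mathbf d_2$. The equations are therefore
$$\begin{aligned}
L_{-1}A&=\tilde P-2P+F_{\mathbf a}(W),\\
L_{-3}E&=P+F_{\mathbf e}(W),\\
L_{-1}K&=\big[\lambda A(\theta A-Y)-G(W)\big]K+A^3+H(W),\\
L_{-1}W_{\mathbf d_j}&=\lambda YAK+F_{\mathbf d_j}(W),\qquad j=1,2,\\
L_{c_v}W_v&=F_v(W),\qquad v\in V\setminus V_0,
\end{aligned}\tag{3.1}$$
together with their images under $\mathcal G$.

The polynomials $F_v,G,H$ collect three kinds of terms:

- the reverse terms of (II)-(V);
- the effect of (II)-(V) on $A$;
- all terms coming from the additional rate $\eta^2$.

They do not involve $\kappa$. For fixed $\lambda$ and bounded $\theta$, their coefficients are $O(\eta)$. Moreover, $G$ and $H$ have nonnegative coefficients.

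We shall find a solution for which $P$ is close to a unit mass at $s_0=4/5$. Set
$$\varepsilon=\lambda^{-1/3},\qquad J=[s_0-\varepsilon,\,s_0+\varepsilon],\qquad s_\pm=-s_0\pm\varepsilon .$$
Throughout, $\lambda$ is large, and $C,\delta$ denote positive constants depending only on $V$.

Let $\mathcal S$ be the set of all families $(\varphi,(f_v),g,h)$ of Lipschitz functions on $I$ with the properties below. Here $v$ ranges outside the orbit of $\mathbf k$.

- On $J$: $\;0\le\varphi\le\lambda^2$, $\;|\varphi'|\le\lambda^4$, and $\int_J\varphi=1$.
- On $I\setminus J$: $\;|\varphi|,|\varphi'|\le\lambda^{-2}$.
- The family $(f_v)$ is symmetric, and $g,h\ge0$. These functions and their derivatives are bounded by $\lambda^{-2}$ in absolute value.

This set is nonempty, convex, and compact for uniform convergence. We shall solve (3.1) with $\varphi,f_v,g,h$ in place of $P,F_v,G,H$, and then recompute these terms.

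STEP 1: The functions $A$ and $E$. Given an element of $\mathcal S$, define
$$A=R_{-1}(\tilde\varphi-2\varphi+f_{\mathbf a}),\qquad E=R_{-3}(\varphi+f_{\mathbf e}).$$
Let $A_0,E_0$ be given by the same formulas, with $\varphi$ replaced by $\varphi\,\mathbf 1_J$ and $f_v$ by zero. Then $A-A_0$ and $E-E_0$ are $O(\lambda^{-2})$.

By (2.2), the functions $A_0,E_0$ are bounded by $C$. They vanish for $s\le s_-$ and are nonnegative on $[s_-,s_+]$. For $s\ge s_+$ we have
$$\begin{aligned}
A_0(s)&=\frac1{\sqrt{1+s}}\int_J\Big[\frac1{\sqrt{1-\sigma}}-\frac{2\cdot\mathbf 1_{\sigma<s}}{\sqrt{1+\sigma}}\Big]\varphi(\sigma)\,d\sigma,\\[2pt]
\tilde A_0(s)&=\int_{J\cap\{\sigma>s\}}\frac{\varphi(\sigma)\,d\sigma}{\sqrt{(1-s)(1-\sigma)}},\qquad
E_0(s)=\int_{J\cap\{\sigma<s\}}\frac{\varphi(\sigma)\,d\sigma}{\sqrt{(3+s)(3+\sigma)}} .
\end{aligned}\tag{3.2}$$
The bracket is at least $\sqrt5/3-O(\varepsilon)$. Hence $A_0\ge\delta$ on $[s_+,b]$. In particular $A_0,E_0\ge0$ on $I$, so that $A^+-A_0$ and $E^+-E_0$ are also $O(\lambda^{-2})$.

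On $[-b,s_-]$, the bound on $R_c$ gives $\|A\|_{\rm Lip}+\|E\|_{\rm Lip}\le C\lambda^{-2}$. On the rest of $I$ we use the differential equations. They give $|A'|+|E'|\le C\lambda^2$ everywhere, and $|A'|\le C$ to the right of $J$.

Now set
$$Y=\tilde A^++20E^+,\qquad D=(A^+)^2-\tilde A^+E^+ .$$
For $s\in J$, let $\zeta=\int_s^{s_0+\varepsilon}\varphi\in[0,1]$. By (3.2), up to errors $O(\varepsilon)$,
$$A=\tfrac59(1+2\zeta),\qquad \tilde A=5\zeta,\qquad E=\tfrac5{19}(1-\zeta).\tag{3.3}$$
We have
$$\tfrac{25}{81}(1+2\zeta)^2-\tfrac{25}{19}\,\zeta(1-\zeta)\ \ge\ \tfrac{25}{81}(1+4\zeta)-\tfrac{25}{19}\,\zeta\ \ge\ \tfrac{125}{81}-\tfrac{25}{19}\ >\ \tfrac15 .$$
Therefore
$$D\ge\tfrac15\ \text{ on }J,\qquad\qquad |D|\le C,\quad |D'|\le C\lambda^2\ \text{ on }I.\tag{3.4}$$

STEP 2: The choice of $\theta$. On $[s_+,b]$, consider
$$\hat A=\sqrt{1+s}\;A_0,\qquad \hat Y=\sqrt{1+s}\;(\tilde A_0+20E_0).$$
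By (3.2), $\hat A$ is nonincreasing. Moreover $\hat Y(s)=\int_J y(s,\sigma)\varphi(\sigma)\,d\sigma$, where
$$y(s,\sigma)=\frac1{\sqrt{1-\sigma}}\sqrt{\frac{1+s}{1-s}}\quad\text{if }s<\sigma,\qquad
y(s,\sigma)=\frac{20}{\sqrt{3+\sigma}}\sqrt{\frac{1+s}{3+s}}\quad\text{if }s>\sigma .$$
On both pieces $\partial_sy\ge\delta$. The jump at $s=\sigma$ is positive, being equal to
$$\sqrt{1+\sigma}\,\Big(\frac{20}{3+\sigma}-\frac1{1-\sigma}\Big)=\sqrt{1+\sigma}\,\Big(\frac5{19}+O(\varepsilon)\Big).$$
It follows that $\hat Y(s)-\delta s$ is nondecreasing, whatever the shape of $\varphi$. We define
$$\theta=\hat Y(s_0)/\hat A(s_0)\in[\delta,C].$$
Then $(\theta\hat A-\hat Y)\operatorname{sign}(s_0-s)\ge\delta|s-s_0|$.

Consider the coefficient
$$\mu=\lambda A^+(\theta A^+-Y)-g-\tfrac12 .$$
Together with Step 1, the last inequality yields
$$\begin{aligned}
\mu(s)\operatorname{sign}(s_0-s)&\ge\delta\lambda|s-s_0|-1&&\text{on }[s_+,b],\\
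\|\mu+\tfrac12\|_{\rm Lip}&\le C/\lambda&&\text{on }[-b,s_-],\\
|\mu|&\le C\lambda&&\text{on }I.
\end{aligned}\tag{3.5}$$

STEP 3: Concentration of $K$. The third equation in (3.1) is replaced by
$$(1+s)K'=\mu K+S,\qquad S=(A^+)^3+h,\qquad 0\le S\le C.\tag{3.6}$$
Put $\nu=-\mu(-1)=\frac12+O(1/\lambda)$ and $\Phi(s)=\int_{-1}^s\frac{\mu(\sigma)+\nu}{1+\sigma}\,d\sigma$. The unique bounded solution of (3.6) is
$$K(s)=e^{\Phi(s)}\int_0^1\big(e^{-\Phi}S\big)\big(-1+r(1+s)\big)\,r^{\nu-1}\,dr\ \ge\ 0.\tag{3.7}$$
On $[-b,s_-]$ we have $|\Phi'|\le C/\lambda$ and $\|S\|_{\rm Lip}\le C\lambda^{-2}$. Using (3.7) on this interval and (3.6) elsewhere, we find
$$\|K\|_{\rm Lip}\le C\lambda^{-2}\ \text{ on }[-b,s_-],\qquad |K'|\le C\lambda(1+K)\ \text{ on }I.\tag{3.8}$$

Call $K_*=K(s_0)$. For $s_+\le s\le s_0$, equation (3.6) gives
$$K_*=\Psi(s)K(s)+\int_s^{s_0}\frac{\Psi S}{1+\sigma}\,d\sigma,\qquad \Psi(s)=\exp\int_s^{s_0}\frac{\mu}{1+\sigma}\,d\sigma .$$
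By (3.5), $\Psi(s)\ge\delta e^{\delta\lambda(s-s_0)^2}$. Both terms in the expression for $K_*$ are nonnegative, and $S\ge\delta$ on $[0,1/2]$. Hence
$$K_*\ge\delta e^{\delta\lambda},\qquad K(s)\le CK_*\,e^{-\delta\lambda(s-s_0)^2}\quad\text{for }s_+\le s\le s_0 .$$
On the two remaining intervals, (3.5) and (3.6) give
$$\begin{aligned}
K(s)&\le e^{C\lambda\varepsilon}K(s_+)\le CK_*\,e^{C\lambda^{2/3}-\delta\lambda}&&\text{for }s_-\le s\le s_+,\\
K(s)&\le CK_*\,e^{-\delta\lambda(s-s_0)^2}+C&&\text{for }s_0\le s\le b .
\end{aligned}$$
Since $\lambda\varepsilon^2=\lambda^{1/3}$, we conclude that
$$1+K\le CK_*\ \text{ on }I,\qquad 1+K\le CK_*\,e^{-\delta\lambda^{1/3}}\ \text{ on }I\setminus J.\tag{3.9}$$

STEP 4: The fixed point. By (3.8) and (3.9), $K\ge K_*/2$ when $|s-s_0|\le\delta/\lambda$. In view of (3.4), we can define
$$\kappa=\Big(\int_JKD\,ds\Big)^{-1}\le\frac{C\lambda}{K_*},\qquad \varphi^\sharp=\kappa KD .\tag{3.10}$$
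Then $\varphi^\sharp\ge0$ on $J$ and $\int_J\varphi^\sharp=1$. From (3.4), (3.8) and (3.9) we obtain
$$|\varphi^\sharp|\le C\lambda,\qquad |(\varphi^\sharp)'|\le C\lambda^3 .$$
Outside $J$, both bounds hold with the additional factor $e^{-\delta\lambda^{1/3}}$. For large $\lambda$, the function $\varphi^\sharp$ thus satisfies all the conditions imposed on $\varphi$.

The other components are defined by
$$W_{\mathbf d_j}=R_{-1}(\lambda YA^+K+f_{\mathbf d_j}),\qquad W_v=R_{c_v}f_v\quad(v\notin V_0),$$
and by symmetry. The norm $\|W\|_{\rm Lip}$ is bounded by a constant $C_\lambda$ independent of $\eta$. If $\eta$ is chosen small enough after $\lambda$, the map
$$(\varphi,(f_v),g,h)\ \longmapsto\ \big(\varphi^\sharp,\ (F_v(W^+)),\ G(W^+),\ H(W^+)\big)$$
therefore sends $\mathcal S$ into itself.

This map is continuous for uniform convergence. For $A,E,\theta$ this is clear from their definitions. For $K$ it follows from (3.7) by dominated convergence, because $\Phi'$ is bounded uniformly over $\mathcal S$. The continuity of $\kappa$ and of the remaining terms follows.

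Schauder's theorem now provides a fixed point. We take the corresponding values of $\theta$ and $\kappa$ as the constants of the model. Then $w_v=m_vW_v$ is a Lipschitz solution of $L_{c_v}w_v=Q_v(w^+)$. By Lemma 1, $w\ge0$.

STEP 5: Regularity and positivity. Condition (2.3) concerns the partial derivatives of the right hand sides of the full system for $W$, each evaluated at its own speed. The monomials which occur are of three kinds.

- Those coming from (I) have coefficient $\pm\kappa$, one factor equal to $K$ or $\tilde K$, and two bounded factors. They must be examined at $s=\pm1,\pm3$. By (3.9) and (3.10), their partial derivatives there are $O(\lambda e^{-\delta\lambda^{1/3}})$.
- The other monomials displayed in (3.1) occur in equations with speed $-1$. They have coefficients $O(\lambda)$, and at least two factors equal to $A$ or $K$. At $s=-1$ these factors are $O(\lambda^{-2})$ and the third is bounded. Their partial derivatives are thus $O(1/\lambda)$. The equations with speed $+1$ are symmetric.
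- All remaining monomials have partial derivatives bounded by $C_\lambda\eta$.

Hence (2.3) holds if $\lambda$ is large and $\eta$ is then small. Lemma 1 gives the analyticity and the decay.

Finally, $A(1)>0$ by Step 1, and $K(1)>0$ by (3.7). The image of (I) which produces $\mathbf a$ therefore has positive incoming densities at $s=-1$. By Lemma 1, $A>0$ everywhere. Applying the same argument to (III), (I) and (IV), in this order, we find that $K$, $E$ and $W_{\mathbf d_j}$ are positive. ∎

The components outside $V_0$ will matter in the next section. Let $Z$ be the set of indices $i$ for which $w_i$ is not everywhere positive on $I$. By Lemma 1, for $i\in Z$ every monomial of $Q_i$ contains a factor $u_j$ with $j\in Z$. All these monomials come from collisions of rate $\eta^2$. Hence (2.2) gives
$$\max_{i\in Z}\|w_i\|_\infty\le C_\lambda\eta^2\max_{i\in Z}\|w_i\|_\infty .$$
Having chosen $\eta$ small enough, we obtain on $I$, for all $i\in Z$,
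$$w_i=0,\qquad \frac{\partial Q_i}{\partial u_j}(w)=0\ \text{ if }j\notin Z,\qquad \sum_{j\in Z}\Big|\frac{\partial Q_i}{\partial u_j}(w)\Big|\le\frac14 .\tag{3.11}$$

## 4 - Persistence under binary collisions

In (2.1) the binary terms decay as $\tau\to\infty$. The profile may be unstable, but we shall see that finitely many corrections to the initial data suffice to keep the solution close to it.

**Theorem 2.** *Let $V,Q,w$ be as constructed in Section 3, and let the binary rates be arbitrary nonnegative constants. There exist $C,\gamma>0$ such that, for every sufficiently small $T>0$, the system (1.1) has a smooth nonnegative solution on the triangle $\{0\le t<T,\ |x|\le b(T-t)\}$ satisfying*
$$\Big|\sqrt{T-t}\;u(t,x)-w\Big(\frac{-x}{T-t}\Big)\Big|\le C\,(T-t)^\gamma .\tag{4.1}$$

**Corollary 1.** *Let $\bar u\ge0$ be smooth and bounded on $\mathbb R$, let $1\le p<2$ and $\epsilon>0$. There are smooth nonnegative data $u_0$, equal to $\bar u$ outside $[-\epsilon,\epsilon]$, such that $\|u_0-\bar u\|_{L^p}<\epsilon$ and the solution of (1.1) becomes unbounded before time $\epsilon$. The same holds if $Q$ is multiplied by any positive constant, however small.*

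Indeed, let $u$ be given by Theorem 2. Choose a smooth cutoff $0\le\chi\le1$, supported in $|x|<bT$ and equal to $1$ for $|x|\le(b-1)T$. Set $u_0=\chi\,u(0,\cdot)+(1-\chi)\bar u$. Then $\|u_0-\bar u\|_{L^p}=O(T^{1/p-1/2})$. As long as it exists, the solution with data $u_0$ coincides with $u$ for $|x|\le(b-1)(T-t)$. By (4.1), it cannot remain bounded up to time $T$.

For the last assertion, observe that $u$ solves the system with collision terms $B+mQ$ if and only if $\sqrt m\,u$ solves the one with $m^{-1/2}B+Q$.

**Proof of Theorem 2.** We seek a solution of (2.1) in the form $w+\psi$, for $s\in I$ and $\tau\ge\tau_0=-\ln T$. The perturbation must satisfy
$$\partial_\tau\psi=\mathcal A\psi+\mathcal N(\tau,\psi),\qquad \mathcal A=-L+M(s).$$
Here $L=\operatorname{diag}(L_{c_i})$, $M=DQ(w)$, and
$$\mathcal N(\tau,\psi)=Q(w+\psi)-Q(w)-M\psi+e^{-\tau/2}B(w+\psi).$$
We use a standard method, also employed in [10], which consists in writing $\mathcal A$ as a compact perturbation of a dissipative operator.

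STEP 1: The linearized flow. Equip $H^n=H^n(I;\mathbb R^N)$ with the norm $\|\psi\|_n^2=\|\psi^{(n)}\|_{L^2}^2+\|\psi\|_{L^2}^2$. The operator $-L$ generates the strongly continuous semigroup
$$\psi_i(s)\ \longmapsto\ e^{-\tau/2}\,\psi_i\big(c_i+e^{-\tau}(s-c_i)\big),\tag{4.2}$$
and smooth functions form a core. Since $M$ is smooth, $\mathcal A$ also generates a semigroup on each $H^n$.

One has $(L_c\psi)^{(n)}=(s-c)\psi^{(n+1)}+(n+\frac12)\psi^{(n)}$. When we integrate by parts, the boundary terms are nonnegative because $|c_i|<b$. Thus $\langle L\psi,\psi\rangle_n\ge n\|\psi^{(n)}\|^2_{L^2}$. By the Leibniz rule and interpolation,
$$\langle M\psi,\psi\rangle_n\le\big(\|M\|_\infty+1\big)\|\psi^{(n)}\|_{L^2}^2+C_n\|\psi\|_{L^2}^2 .$$
Fix an integer $n_0\ge\|M\|_\infty+2$. For all $n\ge n_0$, with a larger $C_n$, we obtain
$$\langle\mathcal A\psi,\psi\rangle_n\le-\|\psi\|_n^2+C_n\|\psi\|_{L^2}^2 .$$

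Define $\mathcal K$ by $\langle\mathcal K\psi,\phi\rangle_n=C_n\langle\psi,\phi\rangle_{L^2}$. This operator is compact on $H^n$, and $\|e^{\tau(\mathcal A-\mathcal K)}\|\le e^{-\tau}$. By Duhamel's formula, $e^{\mathcal A}-e^{\mathcal A-\mathcal K}$ is compact. The spectrum of $e^{\mathcal A}$ in $\{|z|>e^{-1}\}$ therefore consists of isolated eigenvalues of finite algebraic multiplicity.

These form a countable set, so we can choose $\gamma\in(0,1/4)$ such that the circle $|z|=e^{-\gamma}$ avoids the spectrum for every $n\ge n_0$. Let $\Pi$ be the Riesz projection in $H^{n_0}$ associated with the spectrum outside this circle. It is real, commutes with the semigroup, and has a finite dimensional range $X$. On $X$ the flow is invertible. For some $\gamma_-<\gamma<\gamma_+$ and all $\tau\ge0$,
$$\|e^{\tau\mathcal A}(1-\Pi)\|\le Ce^{-\gamma_+\tau},\qquad \|e^{-\tau\mathcal A}\Pi\|\le Ce^{\gamma_-\tau}.\tag{4.3}$$

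We need two properties of $X$. First, its elements are smooth. Indeed, on the circle the resolvent in $H^n$ is the restriction of the resolvent in $H^{n_0}$, so that $\Pi H^n\subset H^n$. The subspace $\Pi H^n$ is dense in $X$, hence equal to $X$.

Second, every $\psi\in X$ satisfies $\psi_i=0$ for $i\in Z$. By (3.11), these components obey a closed linear system. By (4.2) and (3.11), their sup norm decays at least like $e^{-\tau/4}$. Writing $\psi=e^{\tau\mathcal A}(e^{-\tau\mathcal A}\psi)$ and using (4.3), we find $|\psi_i|\le Ce^{(\gamma-1/4)\tau}$, which tends to zero.

STEP 2: The nonlinear equation. Consider the integral equation
$$\psi(\tau)=\int_{\tau_0}^\tau e^{(\tau-\sigma)\mathcal A}(1-\Pi)\,\mathcal N\big(\sigma,\psi(\sigma)\big)\,d\sigma-\int_\tau^\infty e^{(\tau-\sigma)\mathcal A}\,\Pi\,\mathcal N\big(\sigma,\psi(\sigma)\big)\,d\sigma .\tag{4.4}$$
We work with continuous maps $\psi:[\tau_0,\infty)\to H^{n_0}$, in the unit ball of the norm $\sup_\tau e^{\gamma\tau}\|\psi(\tau)\|_{n_0}$. Since $H^{n_0}$ is an algebra and $2\gamma<1/2$, on this ball
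$$\|\mathcal N(\tau,\psi)\|_{n_0}\le Ce^{-2\gamma\tau},\qquad \|\mathcal N(\tau,\psi)-\mathcal N(\tau,\phi)\|_{n_0}\le Ce^{-\gamma\tau}\|\psi-\phi\|_{n_0}.$$
By (4.3), both the norm and the Lipschitz constant of the right hand side of (4.4) are $O(e^{-\gamma\tau_0})$. For small $T$ there is thus a fixed point.

The function $w+\psi$ solves (2.1) along characteristics, and (4.1) follows from the Sobolev embedding. Moreover, (4.4) shows that $\psi(\tau_0)\in X$. The initial data $w+\psi(\tau_0)$ are therefore smooth, and their components with $i\in Z$ vanish. The other components are positive for small $T$, because $\min_Iw_i>0$. Returning to the variables $t,x$, we obtain a solution with smooth nonnegative data. It is therefore smooth and nonnegative on the whole triangle. ∎

## 5 - The shape of the singularity

In physical space, the collisions (I) are concentrated along two fronts $x=\pm\frac45(T-t)$, which meet at time $T$. The following values are those of (3.3), to leading order in $\lambda$.

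Particles of speed $-1$ reach the left front with rescaled density $5/3$. There two thirds of them collide in pairs, in the presence of a particle of type $\mathbf k$. Each pair yields a particle of speed $-3$, which escapes, and a particle of speed $+1$, which travels toward the other front. The latter leave the front at the small relative speed $1/5$, and their rescaled density is $5$.

Each reflection thus returns one third of the particles at three times the density. The mass between the fronts tends to zero like $\sqrt{T-t}$, which explains why the bounds on mass and entropy do not prevent the singularity.

The triple rates used here are very unequal, and Theorem 2 requires specially prepared data. Our results rule out a general global existence theorem for (1.1). They do not decide whether blow-up occurs for a model with prescribed rates, such as the six-velocity hexagonal model, nor whether it can occur for an open set of initial data.

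## References

[1] I. Ampatzoglou, I. M. Gamba, N. Pavlović and M. Tasković, Global well-posedness of a binary-ternary Boltzmann equation, arXiv:1910.14476.

[2] J. T. Beale, Large-time behavior of discrete velocity Boltzmann equations, *Comm. Math. Phys.* **106** (1986), 659-678.

[3] N. Bellomo and S. Kawashima, The discrete Boltzmann equation with multiple collisions: global existence and stability for the initial value problem, *J. Math. Phys.* **31** (1990), 245-253.

[4] J.-M. Bony, Solutions globales bornées pour les modèles discrets de l'équation de Boltzmann en dimension 1 d'espace, *Journées Équations aux Dérivées Partielles*, Saint-Jean-de-Monts (1987).

[5] A. Bressan and M. Fonte, On the blow-up for a discrete Boltzmann equation in the plane, arXiv:math/0403047.

[6] U. Frisch, B. Hasslacher and Y. Pomeau, Lattice-gas automata for the Navier-Stokes equation, *Phys. Rev. Lett.* **56** (1986), 1505-1508.

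[7] Y. Giga and R. V. Kohn, Asymptotically self-similar blow-up of semilinear heat equations, *Comm. Pure Appl. Math.* **38** (1985), 297-319.

[8] X. Hu, L. Xiong and Z. Xu, The binary-ternary Boltzmann equation near equilibrium, arXiv:2609.22980.

[9] N. Jiang, F. Shao, D. Wei, Z. Zhang and K. Zhou, On blow-up for the cut-off Boltzmann equation with very hard potentials, arXiv:2611.02970.

[10] F. Merle, P. Raphaël, I. Rodnianski and J. Szeftel, On blow up for the energy super critical defocusing nonlinear Schrödinger equations, *Invent. Math.* **227** (2022), 247-413.

[11] M. Pierre and D. Schmitt, Blowup in reaction-diffusion systems with dissipation of mass, *SIAM J. Math. Anal.* **28** (1997), 259-269.

[12] T. Tao, Finite time blowup for an averaged three-dimensional Navier-Stokes equation, *J. Amer. Math. Soc.* **29** (2016), 601-674.

[13] L. Tartar, Some existence theorems for semilinear hyperbolic systems in one space variable, *MRC Technical Summary Report*, University of Wisconsin (1980).

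[14] M. Yamazaki, On the discrete Boltzmann equation with linear and nonlinear terms, *J. Math. Sci. Univ. Tokyo* **1** (1994), 277-304.
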